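\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand{\res}{\upharpoonright}
\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fraisse}{Fra{\"i}ss{\'e}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Combinatorial models for the Menger compacta]{Combinatorial models for the Menger compacta and the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M^n$ be the projective \Fraisse{} limit of the finite $(n-1)$-connected complexes of dimension at most $n$. We prove that its topological realization is the $n$-dimensional Menger compactum, as Panagiotopoulos and Solecki expected, and that for $n=\infty$ it is the Hilbert cube. We extend their homogeneity theorem from graphs to all dimensions and to the homological versions of $\M^n$, and we prove a controlled $Z$-set unknotting theorem for all the realizations. In particular, their homology Menger spaces and homology Hilbert cube are homogeneous. For $n\geq 2$ these spaces contain no disc, and by varying the coefficients we obtain continuum many of them in each such dimension. For finite $n$, the automorphisms of each limit are dense in the homeomorphism group of its realization.
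\end{abstract}

\maketitle

\section*{Introduction}

The Menger compactum $\mu^n$ is what remains of $[0,1]^{2n+1}$ when one repeatedly cuts each cube into $3^{2n+1}$ equal subcubes and keeps those that meet its $n$-skeleton. Thus $\mu^0$ is the Cantor set and $\mu^1$ is the Menger curve. We write $\mu^\infty$ for the Hilbert cube. These spaces were characterized topologically by Bestvina \cite{Be} for $n<\infty$ and by Toru\'nczyk \cite{To} for $n=\infty$.

Working in the projective \Fraisse{} theory of \cite{IS}, Panagiotopoulos and Solecki \cite{PS} showed that $\mu^1$ is the topological realization of the generic inverse limit $\M$ of finite connected graphs with connected epimorphisms. They proved that isomorphisms between saturated locally non-separating subgraphs of $\M$ extend to automorphisms, and deduced that bijections between finite subsets of $\mu^1$ extend to homeomorphisms. In their last section they introduced, for $0\leq n\leq\infty$, the \Fraisse{} classes $\mathcal{C}_n$ and $\widetilde{\mathcal{C}}_n$ of $(n-1)$-connected, respectively $(n-1)$-acyclic, complexes of dimension at most $n$, with limits $\M^n$ and $\widetilde{\M}^n$. They stated the expectation that $|\M^n|$ is $\mu^n$, and left the nature of the ``homology Menger spaces'' $|\widetilde{\M}^n|$ open.

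We treat all these limits together. We also allow homology with coefficients in $\Z[1/S]$, for a set $S$ of primes. This gives limits $\M^n_S$, with $\M^n_\emptyset=\widetilde{\M}^n$. Let $\F$ be any one of the limits $\M^n$, $\M^n_S$.

\begin{itemize}
\item Theorem~\ref{T:menger} states that $|\M^n|$ is homeomorphic to $\mu^n$ for every $0\leq n\leq\infty$. The case $n=1$ is \cite[Theorem 3.2]{PS}.

\item Theorem~\ref{T:hom} states that every isomorphism between $Z$-subcomplexes of $\F$ extends to an automorphism. For $n=1$ this contains \cite[Theorem 4.1]{PS}. Theorem~\ref{T:lift} shows that the $Z$-subcomplexes are exactly the closed saturated sets with the lifting property on which such results rest.

\item Theorem~\ref{T:unknot} states that every homeomorphism between $Z$-sets of $|\F|$ extends to a homeomorphism of $|\F|$, and that small ones have small extensions. Such extension theorems are known for $\mu^1$ \cite{MOT}, for $\mu^n$ \cite{Be}, and for the Hilbert cube \cite{An}. Our proof uses neither these results nor the characterization theorems, and it covers the homological limits, for which even homogeneity is new.

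\item Theorem~\ref{T:homology} states that for $2\leq n\leq\infty$ the spaces $|\M^n_S|$ are pairwise non-homeomorphic homogeneous Peano continua of dimension $n$, in which no simple closed curve is null-homotopic. In particular, none of them is $\mu^n$.

\item Theorem~\ref{T:dense} states that for $n<\infty$ the automorphisms of $\F$ induce a dense subgroup of $\mathrm{Homeo}(|\F|)$. This is the property through which a \Fraisse{} class gives information about the whole homeomorphism group; see \cite{PS2,Iy}.
\end{itemize}

Several ideas come from earlier work. From \cite{PS} we take the amalgam, the use of a product with a path to obtain disjointness, and the plan of deriving homogeneity from a lifting property by way of mapping cylinders. The analogy with model categories noted there suggested the main tool of Section~\ref{S:hom}, a simplicial form of the pushout-product. Selection maps are studied in \cite{PS2}, which realizes finite polyhedra by \Fraisse{} limits of other classes. Lemma~\ref{L:conn} is a counterpart for prespaces of a theorem of Bell and Nag\'orko \cite{BN} on inverse limits of polyhedra. Compacta defined by extension properties for maps into spaces with perfect fundamental group are considered in \cite{DR}.

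Two questions remain open here. We do not prove the density theorem for $n=\infty$, and we have no characterization of $|\M^n_S|$ in the style of Bestvina and Toru\'nczyk.

\section{The classes of good complexes}\label{S:good}

Complexes are abstract simplicial complexes with non-empty faces, and in this section they are finite. We write $V(A)$ for the vertex set of $A$, $\|A\|$ for its polyhedron, $\Sk^nA$ for its $n$-skeleton, $\beta A$ for its barycentric subdivision, and $\Delta(\rho)$ for the full simplex on $\rho$. The path metric on $V(A)$, which may take the value $\infty$, is denoted by $d$, as is the associated supremum distance between maps. For a simplicial map $g\colon B\to A$ and a subcomplex $A'$ of $A$, let $g^{-1}(A')=\{\tau\in B\colon g\tau\in A'\}$. For a face $\rho$ we abbreviate $g^{-1}(\Delta(\rho))$ to $g^{-1}(\rho)$. Posets are identified with their order complexes.

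Fix a {\bf type}, which is either ``homotopy'' or a set $S$ of primes. For $0\leq k\leq\infty$, a complex is {\bf $k$-good} if it is non-empty and, according to the type, either it is $(k-1)$-connected or its reduced homology with coefficients in $\Z[1/S]$ vanishes in degrees less than $k$. A simplicial map is {\bf $k$-good} if the preimage of every face is $k$-good. We also fix $0\leq n\leq \infty$, and {\bf good} means $n$-good. Good complexes may have any dimension. The theorems of Mayer--Vietoris, van Kampen and Hurewicz give:
\begin{equation}\label{E:glue}
\text{if $Y_1,Y_2$ are $(k+1)$-good and $Y_1\cap Y_2$ is $k$-good, then $Y_1\cup Y_2$ is $(k+1)$-good.}
\end{equation}
In particular, a union of two good complexes with good intersection is good.

We use the carrier lemma \cite[Lemma 10.1]{Bj} in the following form. Let $\tau\mapsto Y_\tau$ be an increasing assignment of $(n-1)$-connected subspaces of a space to the faces of a complex $P$. A map is {\bf carried} if it sends each $\|\tau\|$ into $Y_\tau$. If $\dim P\leq n$, every carried map on a subcomplex extends to a carried map on $P$. If $\dim P\leq n-1$, any two carried maps are homotopic through carried maps. The same holds for augmentation-preserving chain maps and carriers that are acyclic in degrees less than $n$.

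The next lemma is a form of Quillen's fibre lemma \cite{Qu}.

\begin{lemma}\label{L:fibre}
Let $\varphi$ be an order-preserving map from the faces of a complex $Y$ to a good finite poset $Q$. If $Y_q=\{\theta\in Y\colon\varphi(\theta)\leq q\}$ is good for every $q\in Q$, then $Y$ is good.
\end{lemma}
\begin{proof}
Clearly $Y$ is non-empty. Take a map $s$ from $\Sk^nQ$ to $Y$ carried by $\{q_0<\dots<q_k\}\mapsto Y_{q_k}$. On $\Sk^{n-1}\beta Y$, both $s\varphi$ and the inclusion into $Y$ are carried by $\{\theta_0\subset\dots\subset\theta_k\}\mapsto Y_{\varphi(\theta_k)}$, so they are homotopic. Since $Q$ is good, $s\varphi$ is null-homotopic there. Hence $Y$ is good. For the homological types use chain maps instead.
\end{proof}

For simplicial maps $g\colon B\to A$ and $f\colon C\to A$, the {\bf pullback} $B\times_AC$ has as vertices the pairs $(b,c)$ with $g(b)=f(c)$, and as faces the sets whose two projections are faces. If $A$ is a point we write $B\times C$. A {\bf selection} is a map $s\colon\beta A\to A$ with $s(\sigma)\in\sigma$ for all $\sigma\in A$. Selections are simplicial.

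\begin{lemma}\label{L:basic}
Let $g\colon B\to A$ be good.
\begin{enumerate}
\item The preimage under $g$ of a good subcomplex is good. Hence compositions of good maps are good.
\item The maps $\Sk^nA\hookrightarrow A$ and $g\colon \Sk^nB\to\Sk^nA$ are good.
\item For every simplicial $f\colon C\to A$, the projection $B\times_AC\to C$ is good.
\item Every face of $A$ of dimension at most $n$ is the image of a face of $B$, and $g$ is injective on reduced rational cohomology in degrees at most $n$.
\item Selections are good. For every $m$ there is a good map onto $A$ that sends every non-empty set of diameter at most $m$ to a face.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) apply Lemma~\ref{L:fibre} to $\tau\mapsto g\tau$. Part (2) holds because a complex is good if and only if its $n$-skeleton is.

(3) The preimage of $\sigma\in C$ is $B\times_A\Delta(\sigma)$. It projects to the good complex $g^{-1}(f\sigma)$, and under this projection the preimage of every face is a non-empty full simplex. Apply (1).

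(4) Good complexes are rationally acyclic in degrees less than $n$. So there is an augmentation-preserving rational chain map $s$, defined in degrees at most $n$ and carried by $\rho\mapsto g^{-1}(\rho)$. By induction on the dimension, $g_\#s(\rho)$ is a chain in $\Delta(\rho)$ with the same boundary as the oriented face $\rho$, so it equals $\rho$. Thus $g_\#s=\mathrm{id}$, which gives both claims.

(5) For a selection $s$, the preimage of $\rho$ is the poset $\{\sigma\colon s(\sigma)\in\rho\}$. It is contracted by the comparisons $\sigma\supseteq\sigma\cap\rho\subseteq\rho$. The vertices of $\beta^2A$ are chains of faces of $A$, and $\min,\max\colon\beta^2A\to\beta A$ are selections. The good map $u=s\circ\min\colon\beta^2A\to A$ satisfies
\begin{equation}\label{E:u}
u(c')\in\max c\quad\text{whenever } d(c,c')\leq 1,
\end{equation}
because such chains $c,c'$ have a common element. Hence $u$ sends sets of diameter at most $1$ to faces, and $d(uc,uc')\leq\lceil d(c,c')/2\rceil$. Now iterate.
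\end{proof}

The {\bf mapping cylinder} $M(e)$ of a simplicial map $e\colon E\to F$ has vertex set $V(E)\sqcup V(F)$. Its faces are the faces of $F$ and the non-empty subsets of the sets $\theta\cup e\theta$, for $\theta\in E$. Both $E$ and $F$ are full subcomplexes. The retraction $r\colon M(e)\to F$ extending $e$ is simplicial, and $\nu\cup r\nu$ is a face for every face $\nu$. The straight-line homotopy therefore shows:
\begin{equation}\label{E:cyl}
\text{a full subcomplex $M'$ with $r(M')\subseteq M'$ deformation retracts onto $M'\cap F$.}
\end{equation}
In particular, the preimages of faces under $r$ are contractible, so $r$ is good.

\begin{definition}
Let $\mathcal{F}$ be the category of good maps between good complexes of dimension at most $n$.
\end{definition}

By Lemma~\ref{L:basic}(1), $\mathcal{F}$ is the class $\mathcal{C}_n$ of \cite{PS} for the homotopy type, and it is $\widetilde{\mathcal{C}}_n$ for $S=\emptyset$. For every type it is a projective \Fraisse{} class. Indeed, as in \cite[Theorem 7.1]{PS}, $\Sk^n(B\times_AC)$ is an amalgam by Lemma~\ref{L:basic}(1)--(3), and amalgamation over a point gives joint projection.

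\section{Prespaces and their realizations}\label{S:pre}

Let $\G=\varprojlim(G_i,g^j_i)$, where the $G_i$ are finite complexes and the bonding maps are simplicial and onto on faces. A finite subset of $\G$ is a face if its images under all the projections $g_i$ are faces. Each $g_i$ is onto on faces. Subsets of $\G$ carry the induced complex, and simplicial maps on them are assumed continuous.

We call $\G$ a {\bf prespace} if lying in a common face is an equivalence relation and every non-empty finite subset of a class is a face. The quotient $Y=|\G|$ is a compact metrizable space, the {\bf topological realization} of $\G$. We fix a metric $\dist$ on it and denote the quotient map by $\pi$. A union of classes is called {\bf saturated}.

For a simplicial map $f$ from $\G$ to a finite complex and for $U\subseteq Y$, put $f[U]=f(\pi^{-1}U)$. For a point $y$, the set $f[y]$ is a face. For a vertex or a face $\rho$ of $G_i$, put $Y_\rho=\pi(g_i^{-1}\rho)$. We shall use three facts.

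\begin{enumerate}
\item[(P1)] Each $y\in Y$ has a neighborhood $U$ with $f[U]=f[y]$. Hence $f[U]$ is a face for all non-empty $U$ of sufficiently small diameter.
\item[(P2)] For each $m$, the number $\sup\{\dist(\pi x,\pi x')\colon d(g_ix,g_ix')\leq m\}$ tends to $0$ as $i\to\infty$. We denote its value for $m=3$ by $\varepsilon_i$.
\item[(P3)] $\dim Y\leq\sup_i\dim G_i$, and $\check H^*(Y)=\varinjlim H^*(G_i)$ for any coefficients.
\end{enumerate}

For (P1), remove from $Y$ those closed sets $\pi(f^{-1}a)$ that miss $y$, and then take a Lebesgue number. If (P2) failed, compactness would give a path of length $m$ in $\G$ between two different classes. For (P3), choose $\delta_i$ decreasing to $0$ such that $g_i[U]$ is a face whenever $U\neq\emptyset$ has diameter at most $3\delta_i$. The open $\delta_i$-neighborhoods of the sets $Y_a$, for $a\in V(G_i)$, form a cover with nerve $G_i$. The meshes of these covers tend to $0$, and the bonding maps are refinement maps. This proves (P3). Partitions of unity for these covers give maps
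\begin{equation}\label{E:kappa}
\kappa_i\colon Y\to\|G_i\|\quad\text{with}\quad\supp\kappa_i(y)\subseteq g_i[B(y,\delta_i)].
\end{equation}
Here $\supp w$ is the least face containing $w$, and $B(y,\delta)$ is the open ball.

From now on, $\F=\varprojlim(F_i,f^j_i)$ is the projective \Fraisse{} limit of $\mathcal{F}$, with projections $f_i$; see \cite[Theorem 3.1]{PS}. It is denoted by $\M^n$ or $\M^n_S$, according to the type. By Lemma~\ref{L:basic}(4) the bonding maps are onto on faces.

A map $f$ from $\F$ to a good complex $A$ is {\bf good} if $f=\bar ff_i$ for some $i$ and some good $\bar f\colon F_i\to A$. For a clopen set $W$, we say that $f\res W$ is {\bf good} if, for some $i$, we have $W=f_i^{-1}(W_i)$ for a full subcomplex $W_i$, and $f\res W$ is the composition of $f_i$ with a good map $W_i\to A$. In both definitions $i$ may be increased. An {\bf automorphism} of $\F$ is a homeomorphism $\psi$ such that all $f_i\psi$ and $f_i\psi^{-1}$ are good.

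By Lemma~\ref{L:basic}(2), the projective extension property holds with no restriction on dimension:
\begin{quote}
if $f\colon\F\to A$ and $g\colon B\to A$ are good, then $f=gh$ for some good $h\colon\F\to B$.
\end{quote}
We say that $h$ {\bf lifts} $f$ through $g$. Lifting each $f_i$ through a map given by Lemma~\ref{L:basic}(5), we see that every finite subset of $\F$ of diameter at most $2$ is a face. So $\F$ is a prespace. We put $X=|\F|$. For a full subcomplex $A'$ of $F_i$, the set $f_i^{-1}(A')$ is again a prespace. It is the limit of the complexes $(f^j_i)^{-1}(A')$ with good bonding maps, and its realization is $\pi(f_i^{-1}A')$.

\begin{proposition}\label{P:dim}
We have $\dim X=n$. If $n\geq1$, then $X$ and all the sets $X_\rho$ are Peano continua.
\end{proposition}
\begin{proof}
By (P3), $\dim X\leq n$. Let $1\leq k\leq n$ be finite, let $A$ be the barycentric subdivision of a $k$-simplex, and let $A'$ be its boundary, which is a full subcomplex. Take a good map $f\colon\F\to A$ and put $Y=\pi(f^{-1}A')$. By (P3) and Lemma~\ref{L:basic}(4), the reduced group $\check H^{k-1}(Y;\Q)$ is non-zero, while the reduced group $\check H^{k-1}(X;\Q)$ is zero. So $\check H^k(X,Y;\Q)\neq0$, and $\dim X\geq k$.

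If $n\geq 1$, then $X$ and all $X_\rho$ are connected by (P3). By (P1) and (P2), the sets $X_{f_i[x]}$ form a neighborhood basis at $x$. The same argument applies inside each $X_\rho$.
\end{proof}

\begin{lemma}\label{L:copies}
Let $f\colon\F\to A$ be good.
\begin{enumerate}
\item If $W$ is clopen and $f\res W$ is good, there is a simplicial $e\colon\F\to W$ with $fe=f$.
\item For every $m$ there are clopen sets $W^1,\dots,W^m$ such that each $f\res W^l$ is good and the sets $\pi(W^l)$ are pairwise disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $W=\varprojlim_{j\geq i}W_j$, where $W_j=(f^j_i)^{-1}(W_i)$. Lift $f$ through $W_i\to A$, then successively through the maps $W_{j+1}\to W_j$, and pass to the limit.

(2) Let $J$ be the path with vertices $1,\dots,2m$. Lift $f$ to a good map $h\colon\F\to A\times J$, and put $W^l=h^{-1}(A\times\{2l\})$.
\end{proof}

\begin{definition}
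A closed set $Z\subseteq X$ is a {\bf $Z$-set} if the identity of $X$ is a uniform limit of maps into $X\setminus Z$. A closed saturated set $K\subseteq\F$ is a {\bf $Z$-subcomplex} if for every $i$ there is a simplicial map $e\colon\F\to\F\setminus K$ with $f_ie=f_i$.
\end{definition}

A simplicial map $e\colon\F\to\F$ with $f_ie=f_i$ induces a self-map of $X$ within $\varepsilon_i$ of the identity. So Lemma~\ref{L:copies} has the following consequence.

\begin{corollary}\label{C:disjoint}
For all $m$ and $\varepsilon>0$ there are $m$ self-maps of $X$ that are $\varepsilon$-close to the identity and have pairwise disjoint images. Every finite set $Z\subseteq X$ is a $Z$-set, and $\pi^{-1}(Z)$ is a $Z$-subcomplex.
\end{corollary}

\section{The Menger compacta and the Hilbert cube}\label{S:menger}

In this section the type is ``homotopy''.

\begin{theorem}\label{T:menger}
For every $0\leq n\leq\infty$, the space $|\M^n|$ is homeomorphic to $\mu^n$.
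\end{theorem}

The main step is to pass from the connectivity of the finite stages to that of the realization.

\begin{lemma}\label{L:conn}
If a prespace $\G$ is the limit of a sequence in $\mathcal{C}_n$, then $Y=|\G|$ is $(n-1)$-connected.
\end{lemma}
\begin{proof}
By the carrier lemma there are maps $\gamma_i\colon\|G_i\|\to\|G_{i+1}\|$ carried by $\rho\mapsto(g_i^{i+1})^{-1}(\rho)$. For $w\in\|G_i\|$, put $w_i=w$ and $w_{j+1}=\gamma_j(w_j)$. The compact sets $Y_{\supp w_j}$ decrease and have diameter at most $\varepsilon_j$. Let $s_i(w)$ be their common point. Then
\[
s_{i+1}\gamma_i=s_i\qquad\text{and}\qquad s_i(\|\rho\|)\subseteq Y_\rho\quad\text{for }\rho\in G_i.
\]
The map $s_i$ is continuous. Indeed, given $j$, for all $w'$ near $w$ we have $\supp w_j\subseteq\supp w'_j$, so $s_i(w)$ and $s_i(w')$ both lie in $Y_{\supp w'_j}$.

Let $\alpha\colon\mathbb{S}^k\to Y$ be a map, with $k<n$. Given $i$, triangulate $\mathbb{S}^k$ so that the image of each simplex $\tau$ has diameter less than $\delta_i$. Let $U_\tau$ be the $\delta_i$-neighborhood of this image. Then $c(\tau)=g_i[U_\tau]$ is a face of $G_i$, and $c$ is increasing. By \eqref{E:kappa}, both $\gamma_i\kappa_i\alpha$ and $\kappa_{i+1}\alpha$ are carried by $\tau\mapsto(g^{i+1}_i)^{-1}(c(\tau))$. So there is a carried homotopy between them. Its composition with $s_{i+1}$ is a homotopy from $s_i\kappa_i\alpha$ to $s_{i+1}\kappa_{i+1}\alpha$ that keeps $\tau$ inside $Y_{c(\tau)}$. Since $\alpha(\tau)\subseteq Y_{c(\tau)}$, this homotopy stays within $\varepsilon_i$ of $\alpha$.

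Concatenating these homotopies for $i=0,1,\dots$ gives a homotopy from $s_0\kappa_0\alpha$ to $\alpha$. Finally, $\kappa_0\alpha$ is null-homotopic because $G_0$ is $(n-1)$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:menger}]
By Lemma~\ref{L:conn}, $X$ and all the sets $X_\rho$ are $(n-1)$-connected. The sets $X_{f_i[x]}$ form a neighborhood basis at $x$, so $X$ is locally $(n-1)$-connected. By Corollary~\ref{C:disjoint}, $X$ has the disjoint $k$-cells property for every $k$: any two maps $[0,1]^k\to X$ can be approximated by maps with disjoint images.

Let $n<\infty$. Bestvina's theorem \cite{Be} says that an $n$-dimensional, $(n-1)$-connected, locally $(n-1)$-connected compactum with the disjoint $n$-cells property is homeomorphic to $\mu^n$. It applies by Proposition~\ref{P:dim}.

Let $n=\infty$. Toru\'nczyk's theorem \cite{To} says that a compact absolute retract with the disjoint $k$-cells property for all $k$ is homeomorphic to the Hilbert cube. All homotopy groups of $X$ vanish, so it suffices to show that $X$ is an ANR. We use Lefschetz's criterion \cite[Chapter IV]{Hu}. It asks, for each $\varepsilon>0$, for a $\delta>0$ with the following property. If $P'$ is a subcomplex of a complex $P$ containing all its vertices, and $\alpha\colon\|P'\|\to X$ is a map such that all the sets $\alpha(\|\tau\|\cap\|P'\|)$, $\tau\in P$, have diameter less than $\delta$, then $\alpha$ extends to $\|P\|$ so that the images of all simplices have diameter less than $\varepsilon$.

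Choose $i$ with $\varepsilon_i<\varepsilon$, and let $\delta=\delta_i$. Then $c(\tau)=f_i[\alpha(\|\tau\|\cap\|P'\|)]$ is a face of $F_i$, and $\alpha$ is carried by $\tau\mapsto X_{c(\tau)}$. The carrier lemma gives the required extension.
\end{proof}

\section{The combinatorics of homogeneity}\label{S:hom}

We return to an arbitrary type. An {\bf isomorphism} between closed subsets of $\F$ is a homeomorphism that is simplicial in both directions.

\begin{theorem}\label{T:hom}
Every isomorphism between $Z$-subcomplexes of $\F$ extends to an automorphism of $\F$.
\end{theorem}

We derive this from the following characterization.

\begin{theorem}\label{T:lift}
A closed saturated set $K\subseteq\F$ is a $Z$-subcomplex if and only if it has the following {\bf lifting property}. Whenever $f\colon\F\to A$ and $g\colon B\to A$ are good and $p\colon K\to B$ is simplicial with $gp=f\res K$, there is a good $h\colon\F\to B$ with $gh=f$ and $h\res K=p$.
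\end{theorem}

For $n=1$, saturated locally non-separating subgraphs have the lifting property by \cite[Section 4]{PS}. So they are $Z$-subcomplexes, and Theorem~\ref{T:hom} contains \cite[Theorem 4.1]{PS}.

Two things are asked of $h$: it must take prescribed values on $K$, and it must be good. The next lemma lets us meet the two demands in different parts of $\F$.

\begin{lemma}\label{L:pp}
Let $P\to C$ and $F\to C$ be good maps of finite complexes. Let $P^0\subseteq P$ and $F^0\subseteq F$ be subcomplexes such that $P^0\to C$ and $F^0\to C$ are also good. Then both projections of
\[
D=(P^0\times_CF)\cup(P\times_CF^0)
\]
to $P$ and to $F$ are good.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $D\to P$. For $\tau\in P$ and a subcomplex $\Sigma\subseteq\Delta(\tau)$, put
\[
Y(\Sigma,\tau)=(\Sigma\times_CF)\cup(\Delta(\tau)\times_CF^0).
\]
The preimage of $\tau$ in $D$ is $Y(P^0\cap\Delta(\tau),\tau)$. We show that every $Y(\Sigma,\tau)$ is good, by induction on the number of faces of $\Sigma$. For $\Sigma=\emptyset$ this is Lemma~\ref{L:basic}(3). Otherwise let $\sigma$ be a maximal face of $\Sigma$. Then $Y(\Sigma,\tau)$ is the union of $Y(\Sigma\setminus\{\sigma\},\tau)$ and $\Delta(\sigma)\times_CF$, and their intersection is $Y(\Delta(\sigma)\setminus\{\sigma\},\sigma)$. These three complexes are good, by induction and Lemma~\ref{L:basic}(3). Apply \eqref{E:glue}.
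\end{proof}

\begin{lemma}\label{L:main}
Let $K\subseteq \F$ be closed and saturated, and let $f,g,p$ be as in the lifting property.
\begin{enumerate}
\item The map $p$ extends to a simplicial map $\F\to B$.
\item There are $i$, a good map $\bar f\colon F_i\to A$ with $f=\bar ff_i$, and a simplicial map $\bar p$ into $B$, defined on the full subcomplex $L$ on the vertices at distance at most $1$ from $f_i(K)$ and satisfying $\bar pf_i\res K=p$, such that the following holds. Suppose that $f^*\colon\F\to F_i$ is good, $d(f^*,f_i)\leq1$, and $f^*\res W$ is good for some clopen $W$ disjoint from $K$. Then there is a good $h\colon\F\to B$ with $gh=\bar ff^*$ and $h\res K=\bar pf^*\res K$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $K\neq\emptyset$. As $\F$ is zero-dimensional, there is a continuous retraction $\varrho\colon\F\to K$. On some neighborhood $U$ of $K$ we have $gp\varrho=f$. If $U$ is small enough, $p\varrho$ is also simplicial on $U$. Otherwise there would be faces with at most $|V(B)|$ elements converging to a face in $K$ that $p$ does not send to a face.

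Let $N$ be the full subcomplex of $F_i$ on the vertices at distance at most $2$ from $f_i(K)$. By (P2), and since $K$ is saturated, $f_i^{-1}(N)\subseteq U$ for large $i$. Take $i$ so large that, in addition, $p\varrho$ factors through $f_i$ and $f=\bar ff_i$ with $\bar f$ good. Then $p\varrho$ induces a simplicial map $\bar p\colon N\to B$ with $g\bar p=\bar f\res N$.

Put $C=F_i$ and $P=C\times_AB$. The projections $q\colon P\to C$ and $P\to B$ are good, and $s(c)=(c,\bar pc)$ is a section of $q$ over $N$. Let $C'$ be the full subcomplex of $C$ on the vertices outside $L$, and put
\[
P^0=s(N)\cup q^{-1}(C').
\]
The only vertex of $P^0$ over a vertex $c$ of $L$ is $s(c)$.

We claim that $P^0\to C$ is good. If $\sigma\in C'$, its preimage is $q^{-1}(\sigma)$. If $\sigma\in L$, its preimage is the simplex $s(\Delta(\sigma))$. In the remaining case $\sigma\in N$, and $\sigma'=\sigma\setminus V(L)$ is non-empty. The preimage of $\sigma$ is then the union of the simplex $s(\Delta(\sigma))$ and the good complex $q^{-1}(\sigma')$, and these meet in the simplex $s(\Delta(\sigma'))$. The claim follows from \eqref{E:glue}.

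For (1), lift $f_i$ through $P^0\to C$ and project to $B$.

For (2), choose $k$ such that $f^*$ factors through a good map $F=F_k\to C$ and $W=f_k^{-1}(F^0)$ for a full subcomplex $F^0$ with $F^0\to C$ good. Form $D$ as in Lemma~\ref{L:pp}. Lift $f_k$ through $D\to F$, and let $h$ be the composition of this lift with the good maps $D\to P\to B$. Then $h$ is good and $gh=\bar ff^*$. If $x\in K$, then $f_kx\notin V(F^0)$, so the image of $x$ in $P$ is a vertex of $P^0$. It lies over $f^*x\in V(L)$, so it equals $s(f^*x)$. Thus $hx=\bar pf^*x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lift}]
Let $K$ be a $Z$-subcomplex, and take $i$ from Lemma~\ref{L:main}(2). It suffices to find a clopen set $W$ disjoint from $K$ such that $f_i\res W$ is good, for then the lemma applies with $f^*=f_i$.

Take a simplicial $e\colon\F\to\F\setminus K$ with $f_ie=f_i$, and $j\geq i$ with $f_je(\F)\cap f_j(K)=\emptyset$. Write $f_je=\bar ef_k$, where $k\geq j$ and $\bar e$ is a simplicial map from $E=F_k$ to $F_j$. Then $f^j_i\bar e=f^k_i$. Lift $f_j$ through the retraction $r\colon M(\bar e)\to F_j$ to a good map $h_0$, and put $W=h_0^{-1}(E)$. Since $r(E)$ misses $f_j(K)$, the set $W$ misses $K$. Moreover, $f_i\res W=f^k_ih_0\res W$ is good.

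Conversely, let $K$ have the lifting property. Apply it to $f_i$, the projection $F_i\times\Delta(\{0,1\})\to F_i$, and $p(x)=(f_ix,0)$. For the resulting $h$, the set $W=h^{-1}(F_i\times\{1\})$ misses $K$, and $f_i\res W$ is good. Now use Lemma~\ref{L:copies}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hom}]
Let $\phi\colon K\to K'$ be the given isomorphism. We construct good maps $h_k,h'_k\colon\F\to A_k$ and $g_k\colon A_{k+1}\to A_k$ with
\[
h'_k\phi=h_k\res K,\qquad g_kh_{k+1}=h_k,\qquad g_kh'_{k+1}=h'_k.
\]
Let $A_0$ be a point. If $k$ is even, write $h_k=g_kf_i$ with $i>k$ and $g_k$ good, and put $A_{k+1}=F_i$ and $h_{k+1}=f_i$. The lifting property of $K'$, applied to $h_k'$, $g_k$ and $f_i\phi^{-1}$, gives $h'_{k+1}$. If $k$ is odd, exchange the two sides.

The sequences $(h_k)$ and $(h'_k)$ define isomorphisms $h,h'$ from $\F$ onto $\varprojlim(A_k,g_k)$. The map $\psi=(h')^{-1}h$ satisfies $h'_k\psi=h_k$ for all $k$. So it is an automorphism, and it extends $\phi$.
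\end{proof}

With $K=\emptyset$ and an arbitrary starting pair, this argument gives the usual projective homogeneity \cite{IS}: for good $f,f'\colon\F\to A$ there is an automorphism $\psi$ with $f\psi=f'$.

\section{The unknotting of $Z$-sets}\label{S:unknot}

\begin{theorem}\label{T:unknot}
Every homeomorphism $\phi\colon Z\to Z'$ between $Z$-sets of $X=|\F|$ extends to a homeomorphism $\Phi$ of $X$. Moreover, for every $\varepsilon>0$ there is $\delta>0$, independent of $Z$ and $Z'$, such that if $\phi$ moves points by less than $\delta$, then $\Phi$ can be chosen to move points by less than $\varepsilon$.
\end{theorem}

The map $\phi$ need not come from a map between subsets of $\F$, so Theorem~\ref{T:hom} does not apply directly. We run an approximate back and forth argument instead. Its errors are absorbed by a construction that turns multivalued maps into good maps.

A {\bf labeling} of a finite complex $M$ in a finite complex $C$ assigns to each vertex $v$ of $M$ a face $\lambda(v)$ of $C$, in such a way that $\lambda(\nu)=\bigcup_{v\in\nu}\lambda(v)$ is a face of $C$ for every $\nu\in M$. For $\rho\in C$, let $M_\rho$ be the full subcomplex of $M$ on $\{v\colon\lambda(v)\subseteq\rho\}$. Let $T(\lambda)$ be the complex of all non-empty sets $\theta\subseteq V(M)\times V(C)$ such that
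\[
\pr_1\theta\in M\qquad\text{and}\qquad\varphi(\theta):=\lambda(\pr_1\theta)\cup\pr_2\theta\in C.
\]
A simplicial map is a labeling by singletons.

\begin{lemma}\label{L:label}
The preimages of faces under $\pr_1\colon T(\lambda)\to M$ are contractible. If every $M_\rho$ is $k$-good, then $\pr_2\colon T(\lambda)\to C$ is $k$-good.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{L:fibre} to $\varphi$. On $\pr_1^{-1}(\nu)$, this map takes values in the poset of those $\rho\in C$ that contain $\lambda(v)$ for some $v\in\nu$. The comparisons $\rho\supseteq\rho\cap\lambda(\nu)\subseteq\lambda(\nu)$ contract this poset. The faces $\theta$ with $\varphi(\theta)\subseteq\rho$ form the full simplex on $\{v\in\nu\colon\lambda(v)\subseteq\rho\}\times\rho$. Lemma~\ref{L:fibre}, for the homotopy type and $n=\infty$, gives the first claim.

On $\pr_2^{-1}(\sigma)$, the map $\varphi$ takes values in the poset of those $\rho\in C$ that meet $\sigma$. The comparisons $\rho\supseteq\rho\cap\sigma\subseteq\sigma$ contract this poset. The faces $\theta$ with $\varphi(\theta)\subseteq\rho$ form the complex $M_\rho\times\Delta(\rho\cap\sigma)$, which is $k$-good by Lemma~\ref{L:basic}(1),(3).
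\end{proof}

\begin{lemma}\label{L:perturb}
Let $Z$ be a $Z$-set and $K=\pi^{-1}(Z)$. For every $i$ there are a good map $f^*\colon\F\to F_i$ with $d(f^*,f_i)\leq1$ and a clopen set $W$ disjoint from $K$ such that $f^*\res W$ is good.
\end{lemma}
\begin{proof}
Put $C=F_i$. Lift $f_i$ through the map $u\colon\beta^2C\to C$ of \eqref{E:u}, and compose the lift with $\max$. This gives a good map $t\colon\F\to\beta C$ such that $f_i[\pi x]\subseteq t(x)$ for all $x\in \F$. Thus, for $\rho\in C$ and a vertex $c\notin\rho$, the compact sets $X_c$ and $\pi\{x\colon t(x)=\rho\}$ are disjoint. So there is $\delta>0$ such that
\[
f_i(y)\in t(x)\quad\text{whenever}\quad\dist(\pi x,\pi y)<2\delta.
\]

Take a map $\xi\colon X\to X\setminus Z$ within $\delta$ of the identity, and a closed neighborhood $Y$ of $\xi(X)$ disjoint from $Z$. Choose $j\geq i$ with $f_j[Y]\cap f_j(K)=\emptyset$. Choose a locally constant map $\zeta\colon\F\to\F$ with $\pi\zeta$ close to $\xi\pi$. If the approximation is close enough, then $e=f_j\zeta$ is simplicial by (P1), its image misses $f_j(K)$, and $f^j_ie(x)\in t(x)$ for all $x$. For large $k$, the maps $e$ and $t$ factor through $E=F_k$, by a simplicial map $\bar e\colon E\to F_j$ and a good map $\bar t\colon E\to\beta C$.

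Let $M=M(\bar e)$, with retraction $r$. Put $\lambda(v)=\{f^j_iv\}$ for $v\in V(F_j)$, and $\lambda(v)=\bar t(v)$ for $v\in V(E)$. Then $\lambda(rv)\subseteq\lambda(v)$ for every vertex $v$, and the labels on a face of $E$ form a chain. So $\lambda$ is a labeling of $M$ in $C$. By \eqref{E:cyl}, $M_\rho$ deformation retracts onto $(f^j_i)^{-1}(\rho)$, so it is good. The complex $M_\rho\cap E=\bar t^{-1}(\beta\Delta(\rho))$ is good by Lemma~\ref{L:basic}(1). By Lemma~\ref{L:label}, the map $\pr_2$ is good both on $T(\lambda)$ and on its full subcomplex $T(\lambda\res E)=\pr_1^{-1}(E)$.

Lift $f_j$ through the good map $r\pr_1\colon T(\lambda)\to F_j$ to a good map $h$. Put $f^*=\pr_2h$ and $W=h^{-1}(T(\lambda\res E))$. Then $f^*$ and $f^*\res W$ are good. The set $W$ misses $K$, because $r(E)$ misses $f_j(K)$. Finally, if $hx=(v,c)$, then $f_ix=f^j_irv\in\lambda(v)$, and $\lambda(v)\cup\{c\}$ is a face. So $d(f_ix,f^*x)\leq1$.
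\end{proof}

Together with Lemma~\ref{L:main}(2), this gives an approximate lifting property.

\begin{corollary}\label{C:approx}
Let $Z$ be a $Z$-set and $K=\pi^{-1}(Z)$. If $f\colon\F\to A$ and $g\colon B\to A$ are good and $p\colon K\to B$ is simplicial with $gp=f\res K$, then there is a good $h\colon\F\to B$ with $d(gh,f)\leq1$ and $d(h\res K,p)\leq1$.
\end{corollary}

Now fix $\phi\colon Z\to Z'$ as in Theorem~\ref{T:unknot}, and put $K=\pi^{-1}(Z)$ and $K'=\pi^{-1}(Z')$. A pair of good maps $f,f'\colon\F\to A$ is {\bf matched} if $f[z]\cup f'[\phi z]$ is a face of $A$ for every $z\in Z$.

\begin{lemma}\label{L:step}
Given a matched pair $f,f'\colon\F\to A$ and an index $i$, there are a matched pair $h,h'\colon\F\to B$ and a good map $g\colon B\to A$ such that:
\begin{enumerate}
\item $gh=f$ and $d(gh',f')\leq2$;
\item $g$ sends non-empty sets of diameter at most $3$ to faces;
\item $f_i$ is the composition of $h$ with a simplicial map.
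\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=\bar ff_j$ with $j\geq i$ and $\bar f$ good. By Lemma~\ref{L:basic}(5), take good maps $u_0\colon B\to F_j$ and $u_1\colon B_1\to B$ that send non-empty sets of diameter at most $3$ to faces. Lift $f_j$ through $u_0u_1$ to $h_1\colon\F\to B_1$. Put $h=u_1h_1$, $g=\bar fu_0$ and $g_1=gu_1$. It remains to construct $h'$.

By (P1) and compactness there is $\eta>0$ with the following property. For every non-empty $U\subseteq Z$ of diameter at most $2\eta$, there is $z_1\in Z$ with $h_1[U]\subseteq h_1[z_1]$ and $f'[\phi U]\subseteq f'[\phi z_1]$. Choose a locally constant map $\zeta\colon K'\to K$ with $\pi\zeta$ within $\eta$ of $\phi^{-1}\pi$, and put $p=h_1\zeta$. Then for each $z\in Z$ there is $z_1\in Z$ with
\begin{equation}\label{E:match}
p[\phi z]\cup h_1[z]\subseteq h_1[z_1]\qquad\text{and}\qquad g_1(p[\phi z])\cup f'[\phi z]\subseteq f[z_1]\cup f'[\phi z_1].
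\end{equation}
Both right-hand sides are faces. Hence $x\mapsto(px,f'x)$ is a simplicial map from $K'$ to $T(g_1)$.

By Lemma~\ref{L:label}, both projections of $T(g_1)$ are good. Apply Corollary~\ref{C:approx} to $Z'$, $f'$ and $\pr_2\colon T(g_1)\to A$. We obtain a good map $l\colon\F\to T(g_1)$ with $d(\pr_2l,f')\leq1$ and $d(\pr_1l\res K',p)\leq1$. Put $h_1'=\pr_1l$ and $h'=u_1h_1'$. Since $d(g_1\pr_1,\pr_2)\leq1$, we have $d(gh',f')\leq2$. By \eqref{E:match}, every point of $h_1[z]\cup h_1'[\phi z]$ is at distance at most $1$ from the face $h_1[z_1]$. So this set has diameter at most $3$, and $u_1$ sends it to a face. Thus $h,h'$ are matched.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:unknot}]
Start with a matched pair $h_0,h_0'$, for example the constant maps to a point. At step $k$ apply Lemma~\ref{L:step} with $i=k$, exchanging the two sides when $k$ is odd. We obtain matched pairs $h_k,h'_k\colon\F\to A_k$ and maps $g_k\colon A_{k+1}\to A_k$. Put
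\[
\Gamma_k=\{(x,y)\in\F\times\F\colon d(h_kx,h_k'y)\leq3\}.
\]
If $(x,y)\in\Gamma_{k+1}$, then $d(g_kh_{k+1}x,g_kh'_{k+1}y)\leq1$ by (2), and so $(x,y)\in\Gamma_k$ by (1). Thus the compact sets $\Gamma_k$ decrease. Each of them projects onto both factors, because good maps are onto on vertices. Hence so does $\Gamma=\bigcap_k\Gamma_k$.

Let $(x,y),(x_1,y_1)\in\Gamma$ with $\pi y=\pi y_1$. Then $d(h_kx,h_kx_1)\leq7$ for all $k$. By (3), $d(f_ix,f_ix_1)\leq7$ for all $i$, so $\pi x=\pi x_1$ by (P2). Symmetrically, $\pi x=\pi x_1$ implies $\pi y=\pi y_1$. Therefore $(\pi\times\pi)(\Gamma)$ is the closed graph of a bijection $\Phi$ of $X$, and $\Phi$ is a homeomorphism. Since all the pairs are matched, $\Gamma$ contains every $(x,y)\in K\times K'$ with $\phi\pi x=\pi y$. So $\Phi$ extends $\phi$.

For the last assertion, choose $i$ with $\varepsilon_i<\varepsilon$, and let $\delta=\delta_i$. If $\phi$ moves points by less than $\delta$, then $f_i,f_i$ is a matched pair, and we start with it. As $\Gamma\subseteq\Gamma_0$, the map $\Phi$ moves points by at most $\varepsilon_i$.
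\end{proof}

By Corollary~\ref{C:disjoint}, we obtain in particular:

\begin{corollary}\label{C:homog}
Every bijection between finite subsets of $|\F|$ extends to a homeomorphism of $|\F|$.
\end{corollary}

\section{The homology Menger compacta}\label{S:homology}

For $n\leq1$ all types give the same class. From dimension $2$ on, they all give different spaces.

\begin{theorem}\label{T:homology}
Let $2\leq n\leq\infty$ and let $S$ be a set of primes. Then $X=|\M^n_S|$ is a homogeneous Peano continuum of dimension $n$, whose reduced \v{C}ech cohomology with coefficients in $\Z[1/S]$ vanishes in degrees less than $n$. Moreover:
\begin{enumerate}
\item no simple closed curve in $X$ is null-homotopic in $X$, so $X$ contains no $2$-cell;
\item $X$ is not locally simply connected at any point;
\item for a prime $p$, we have $\check H^1(X;\Z/p)\neq0$ if and only if $p\in S$.
\end{enumerate}
Consequently, the spaces $|\M^n_S|$ are pairwise non-homeomorphic, and none of them is homeomorphic to $\mu^n$.
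\end{theorem}

The proof rests on an extension property that holds for every type.

\begin{lemma}\label{L:AE}
If $B$ is a good complex and $Y\subseteq X$ is closed, then every map $\alpha\colon Y\to\|B\|$ extends over $X$.
\end{lemma}
\begin{proof}
The sets $O_b=\{y\in Y\colon b\in\supp\alpha(y)\}$, for $b\in V(B)$, form an open cover of $Y$. Choose a locally constant map $p\colon\pi^{-1}(Y)\to V(B)$ with $\pi x\in O_{p(x)}$. It is simplicial, since $p[y]\subseteq\supp\alpha(y)$. By Lemma~\ref{L:main}(1), with $A$ a point, it extends to a simplicial map $h\colon\F\to B$.

The compact set $\pi(h^{-1}b)$ misses the compact set $Y\setminus O_b$. Choose open neighborhoods of the sets $\pi(h^{-1}b)$ that still miss the respective sets $Y\setminus O_b$ and, using (P1), whose nerve is contained in $B$. A partition of unity gives a map $\kappa\colon X\to\|B\|$ with $\supp\kappa(y)\subseteq\supp\alpha(y)$ for $y\in Y$. So $\alpha$ is homotopic to $\kappa\res Y$, and it extends by Borsuk's homotopy extension theorem.
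\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:homology}]
The first sentence follows from Proposition~\ref{P:dim}, Corollary~\ref{C:homog} and (P3).

(1) Let $B$ triangulate the presentation complex of the binary icosahedral group $\langle a,b\mid a^5=b^3=(ab)^2\rangle$. It is acyclic, hence good, and it is not simply connected. Map a given simple closed curve to $\|B\|$ by an essential loop, and extend this map over $X$ by Lemma~\ref{L:AE}. It follows that the curve is essential in $X$.

(2) Every neighborhood of a point $x$ contains a neighborhood of the form $X_\rho$. By homogeneity, finitely many homeomorphic copies of $X_\rho$ cover $X$. So $\dim X_\rho\geq2$, by the sum theorem. The Peano continuum $X_\rho$ is therefore not a dendrite, and it contains a simple closed curve. Apply (1).

(3) Each $H_1(F_i;\Z)$ is finite, and all prime factors of its order lie in $S$. If $p\notin S$, then $H^1(F_i;\Z/p)=0$ for all $i$, and (P3) applies. If $p\in S$, let $B$ triangulate a circle with a disc attached by a map of degree $p$. This complex is good. Extend over $X$ a homeomorphism from a simple closed curve in $X$ onto the circle. A generator of $H^1(B;\Z/p)$ pulls back to a class on $X$ that is non-zero on the curve.

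By (3), the space $X$ determines $S$. Finally, $\mu^n$ contains a $2$-cell.
\end{proof}

\section{The approximation of homeomorphisms}\label{S:dense}

\begin{theorem}\label{T:dense}
Let $n<\infty$. Every homeomorphism $\phi$ of $X=|\F|$ is a uniform limit of homeomorphisms induced by automorphisms of $\F$.
\end{theorem}

Fix $\phi$. A {\bf $k$-correspondence at level $i$} is a finite complex $E$ with two $k$-good maps $a,b\colon E\to F_i$ such that $\phi(X_{av})\cap X_{bv}\neq\emptyset$ for every vertex $v$ of $E$. We raise the connectivity of correspondences one degree at a time, by passing to a double mapping cylinder. This induction is the reason for the assumption $n<\infty$.

\begin{lemma}\label{L:corr}
For every $k\leq n$ there are $k$-correspondences at all levels.
\end{lemma}
\begin{proof}
For $k=0$, take the discrete complex of all pairs of vertices $(c,c')$ with $\phi(X_c)\cap X_{c'}\neq\emptyset$, together with its two projections.

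Assume the statement for some $k<n$, and fix a level $i_0$. By compactness there is $\eta>0$ such that, for all vertices $c,c'$ of $F_{i_0}$ and all $x\in X$,
\begin{equation}\label{E:eta}
\dist(x,X_c)<\eta\ \text{ and }\ \dist(\phi x,X_{c'})<\eta\quad\text{imply}\quad\phi(X_c)\cap X_{c'}\neq\emptyset.
\end{equation}
Choose $i\geq i_0$ with $\varepsilon_i<\eta$, and put $C=F_i$. By (P1) and (P2), choose $j\geq i$ such that $f_i[\phi X_\tau]$ and $f_i[\phi^{-1}X_\tau]$ are faces of $C$ for all $\tau\in F_j$. Take a $k$-correspondence $(E,a,b)$ at level $j$. Regard $a$ and $b$ as maps into two disjoint copies $H$ and $H'$ of $F_j$. Let $U=M(a)\cup M(b)$, where the two cylinders meet in $E$. Define
\[
\lambda(v)=\begin{cases}\{f^j_iv\}&\text{if }v\in V(H),\\ f_i[\phi^{-1}X_{v}]&\text{if }v\in V(H'),\\ \lambda(bv)&\text{if }v\in V(E).\end{cases}
\]
For $v\in V(E)$ we have $\lambda(av)\subseteq\lambda(v)$, because $X_{av}$ meets $\phi^{-1}X_{bv}$. By the choice of $j$, it follows that $\lambda$ is a labeling of $U$ in $C$.

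We claim that $U_\rho$ is $(k+1)$-good for every $\rho\in C$. By \eqref{E:cyl}, the complex $Y=U_\rho\cap M(a)$ deformation retracts onto $(f^j_i)^{-1}(\rho)$, so it is good. If $r$ is the retraction of $M(b)$, then $U_\rho\cap M(b)=r^{-1}(U_\rho\cap H')$. Let $Q$ be the poset of faces of $U_\rho\cap H'$ with a least element $0$ adjoined. It is contractible. Send the faces of $Y$ to $0$, and every other face $\nu$ of $U_\rho$ to $r\nu$. This map is order-preserving. The faces sent to $0$ form $Y$, and the faces sent to elements at most $\tau\neq 0$ form $Y\cup r^{-1}(\tau)$. Here $r^{-1}(\tau)$ is contractible, and it meets $Y$ in the $k$-good complex $b^{-1}(\tau)$. So $Y\cup r^{-1}(\tau)$ is $(k+1)$-good by \eqref{E:glue}, and Lemma~\ref{L:fibre} proves the claim.

Define a second labeling $\lambda'$ symmetrically, exchanging $H,a,\phi$ with $H',b,\phi^{-1}$. Put
\[
E'=T(\lambda)\times_UT(\lambda').
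\]
By Lemmas~\ref{L:label} and~\ref{L:basic}(1),(3), the two maps $E'\to C$ sending $((v,c),(v,c'))$ to $c$ and to $c'$ are $(k+1)$-good.

For every vertex $v$ of $U$ there is $x\in X$ such that $f_i[x]$ meets $\lambda(v)$ and $f_i[\phi x]$ meets $\lambda'(v)$. Indeed, take $x$ in $X_v$, in $\phi^{-1}X_v$, or in $X_{av}\cap\phi^{-1}X_{bv}$, according as $v$ is in $H$, $H'$ or $E$. So for every vertex $((v,c),(v,c'))$ of $E'$ there is $x$ with $\dist(x,X_c)\leq\varepsilon_i$ and $\dist(\phi x,X_{c'})\leq\varepsilon_i$. By \eqref{E:eta}, composing the two maps with $f^i_{i_0}$ gives a $(k+1)$-correspondence at level $i_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dense}]
Take an $n$-correspondence $(E,a,b)$ at level $i$, and lift $f_i$ through $a$ to a good map $h\colon\F\to E$. By projective homogeneity there is an automorphism $\psi$ with $f_i\psi=bh$. For every $x\in\F$, the set $X_{f_i\psi x}$ meets $\phi(X_{f_ix})$. Hence
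\[
\dist(\pi\psi x,\phi\pi x)\leq\varepsilon_i+\operatorname{diam}\phi(X_{f_ix}),
\]
and the right-hand side tends to $0$ uniformly in $x$ as $i\to\infty$.
\end{proof}

\end{document}
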